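\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\newcommand\la{\lambda}
\newcommand\De{\Delta}
\newcommand\Dt{\Delta^{(2)}}
\newcommand\sk{\slashed{k}}
\newcommand\sn{\slashed{n}}
\newcommand\sph{\slashed{\phi}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cF{\mathcal{F}}
\newcommand\cS{\mathcal{S}}
\newcommand\cA{\mathcal{A}}

\begin{document}
\begin{center}
{\LARGE\bf\boldmath The Transversity Anomalous Dimension\\[2mm]
at Order $1/N_f^2$ for All Moments}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The anomalous dimension of the twist--2 transversity operator of arbitrary
spin $N$ is derived in QCD at order $1/N_f^2$, with its full colour
dependence. The result consists of finite sums of rational functions of the
space--time dimension. It determines the $N_f^{L-2}$ term of the $L$--loop
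$\overline{\rm MS}$ anomalous dimension for every $L$ and $N$. The same
formula gives the unpolarized non--singlet anomalous dimension. We compare
with known moments up to five loops and list new four-- and five--loop
coefficients.
\end{abstract}

\section{Introduction}

The scale dependence of the transversity distribution $h_1(x,Q^2)$ \cite{RS}
is governed by the anomalous dimensions $\gamma_N$ of chiral--odd twist--2
operators. Their one--loop value \cite{AM} was confirmed by Bl\"umlein
\cite{JB} in three independent calculations. He also argued that at two loops
the $\delta(1-z)$ term of the splitting function can be taken from the
unpolarized case. Today $\gamma_N$ is known for all $N$ at two \cite{NLO} and
three loops \cite{V,BMSS}, as is the three--loop non--forward kernel
\cite{MMS}. At four loops the complete result is available for $N=1$
\cite{T4}.

Information on all loop orders comes from the expansion in the number of
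flavours. The leading terms $\alpha_s^LN_f^{L-1}$ were found for all $N$ by
Gracey, for the unpolarized \cite{G94} and the transversity operators
\cite{G03}. The next terms, $\alpha_s^LN_f^{L-2}$, are the first to depend on
the gluon self--interaction. Ciuchini, Derkachov, Gracey and Manashov
\cite{CDGM} obtained them for the quark mass, and named the twist--2 operators
as the goal of that programme. Ali and Gracey \cite{AG} treated the bilinears
without derivatives, which include $N=1$. In the unpolarized case the
$N_f^{L-2}$ terms are known for all $N$ through four loops \cite{DV}, and at
five loops for $N=2,3$ \cite{H5}. An all--order result for general spin exists
in the $O(n)$ $\sigma$--model \cite{DM} but, to our knowledge, not in QCD or
QED.

In this paper we derive the $\alpha_s^LN_f^{L-2}$ terms for all $L$ and $N$,
for both the transversity and the unpolarized non--singlet operators. The
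result is Eq.~(\ref{main}). Two observations make the calculation possible by
hand. First, the quark and gluon self--energies enter only through two
constants, which depend neither on $N$ nor on the Dirac structure. They can be
read off from known anomalous dimensions, in extension of the end--point
argument of \cite{JB}. Second, up to pure gauge terms the three--gluon
correlator has a parametric form for which the diagrams reduce to Euler
integrals.

Section~2 contains the derivation. In section~3 we expand the result in
$\alpha_s$ and compare it with fixed--order calculations. Section~4 gives a
summary.

\section{\boldmath $O(1/N_f^2)$ Anomalous Dimension of $h_1(x,Q^2)$}

\subsection{Feynman Rules at the Critical Point}

We consider the flavour non--singlet operators
\begin{equation}
O_N=\bar\psi'\,\Gamma\,(in\cdot D)^{N-1}\psi,\qquad
\Gamma=\sn\,\gamma_\perp^{[i_1}\cdots\gamma_\perp^{i_k]},\qquad n^2=0,
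\end{equation}
in $d=2\la+2$ dimensions, $0<\la<1$. Transversity is the case $k=1$ and the
unpolarized operator the case $k=0$. Even $N$ refer to $q+\bar q$ and odd $N$
to $q-\bar q$. As for currents \cite{BG}, the dependence on $k$ enters only
through $\gamma^\mu\gamma^\nu\Gamma\gamma_\nu\gamma_\mu=2H\,\Gamma$. We write
$\bar x=1-x$ and
\begin{gather}
H=2(\la-k)^2,\quad m=N-1,\quad b=\la+m,\quad e=\frac1{b(b+1)},\quad E=He,
\quad \sigma=-\frac{2\la}{\la+1},\nonumber\\
\De^{(j)}_b=\sum_r\frac1{r^j},\qquad \De_b=\De^{(1)}_b .
\end{gather}
Sums over $r,r',\dots$ run over $\la+1,\la+2,\dots,b$. The index $b$ is often
omitted, and $e'$, $E'$ are derivatives with respect to $b$. The harmonic sums
$S=S_1$, $S_2$ and $S_{11}=(S^2+S_2)/2$ are continued to real arguments by
$\psi$--functions. Five more finite sums will occur. They start at $b=\la$
from $I_\la=1/\la^2$ and $A_\la=T_\la=X_\la=W_\la=0$, and obey
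\begin{align}
(b+\la)I_b&=\frac2b-(b-\la)I_{b-1},\nonumber\\
A_b-A_{b-1}&=-\frac\la b\,(I_b+I_{b-1}),\qquad
T_b-T_{b-1}=\frac{2A_b}{b}+\frac{2\la I_b}{b^2},\nonumber\\
X_b-X_{b-1}&=\frac{8\De_b}b-\frac4{b^2}-\frac{4\De_b}{b-\la}
-\frac{4\De_{b-1}}{b+\la},\nonumber\\
W_b-W_{b-1}&=\frac4b\left[\frac{4\De_b}b-\frac{4\De_{b-1}}{b+\la}-X_b\right].
\label{sums}
\end{align}

Anomalous dimensions refer to $\ln\mu^2$, and $a_s=\alpha_s/4\pi$. The
$d$--dimensional $\beta$--function vanishes at
\begin{equation}
\la=1+\beta_0a_s+\beta_1a_s^2+\dots,\qquad
\beta_0=\tfrac{11}3C_A-\tfrac43T_FN_f . \label{crit}
\end{equation}
At this point $a_s=O(1/N_f)$, and $\gamma_N$ is a scheme independent exponent.
It can be calculated in the theory whose gluon action is the quark determinant
alone, the $F^2$ term being irrelevant \cite{HH,CDGM}. Connected $j$--gluon
correlators are then $O(N_f^{1-j})$. Through $O(1/N_f^2)$ the open quark line
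is therefore dressed by one corrected gluon, by two gluons, or by the
lowest--order three--gluon correlator.

Up to gauge terms the gluon propagator is
\begin{equation}
\delta_{\mu\nu}\,g\,(4\pi)^{d/2}\int_0^\infty dt\;t^{\la-1}e^{-tq^2},
\qquad g=O(1/N_f). \label{prop}
\end{equation}
We take forward matrix elements with $p^2=0$, $n\cdot p=1$ and
$\slashed pu=\bar u\slashed p=0$. The quark propagator is $\sk/k^2$ and the
vertex is $\gamma^\mu$. The operator gives $\Gamma f(n\cdot k)$ with
$f(x)=x^m$. With $j$ colour--ordered gluons attached it gives
$(-n^{\mu_1})\cdots(-n^{\mu_j})\Gamma f[x_0,\dots,x_j]$, where $f[\dots]$ is
the divided difference at the successive values of $n\cdot k$. The value of a
diagram is the coefficient of its overall logarithm, divided by
$\bar u\Gamma u$. The values add up to $-\gamma_N$.

A gluon can join the two quark lines ($\sf E$), join the operator to the
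incoming or outgoing line ($\sf R$, $\sf L$), or have both ends on one line
($\sf S$). In units of $gC_F$ the one--gluon diagrams are
\begin{equation}
{\sf E}=H\!\int_0^1\! dy\,y^{\la-1}\bar yf(y)=E,\quad
{\sf R}={\sf L}=-2\!\int_0^1\! dy\,y^\la f[1,y]=-2\De,\quad
{\sf S}=-2\la\!\int_0^1\! dy\,y^\la=\sigma .
\end{equation}
Their sum is the known leading result \cite{G94,G03},
\begin{equation}
K=E-4\De+\sigma .
\end{equation}

At order $g^2$ we use analytic regularization \cite{VPH,DM},
$t^{\la-1}\to t^{\la-1+\delta}$. The non--local gluon action is not
renormalized. A subdivergence arises when the ratio $t_{\rm in}/t_{\rm out}$
of the parameters of the inner and outer gluon tends to zero. With the
infrared cut--off $t_{\rm out}<1$ the diagram equals
$(F_0/\delta+F_1+\dots)/2\delta$, and its counterterm is $-F_0/\delta^2$. The
anomalous dimension is $2\delta$ times the simple pole, so the value of the
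diagram is $F_1$. This is the constant term in $\delta$ of the projective
parameter integral with the factor $(t_{\rm in}/t_{\rm out})^\delta$ inserted.
Products of independent loops have $F_1=0$.

We use $\cong$ for equality up to $c_1K+c_2$, where $c_{1,2}$ depend only on
$\la$. Three kinds of terms then drop out.
\begin{enumerate}
\item[(i)] The second--order quark self--energy is a constant.
\item[(ii)] A correction to the gluon propagator gives a multiple of $K$. Its
transverse part is fixed by scaling up to a factor, and its longitudinal part
decouples.
\item[(iii)] A term $\partial_\mu\omega$ in one leg of the three--gluon
correlator gives a multiple of $K$. By the invariance of the quark line under
$\delta A_\mu=D_\mu\omega$, it can be traded for the commutator
$[A_\mu,\omega]$ at one end of a single gluon. This is case (ii).
\end{enumerate}
The constants are restored in section~\ref{sec:res}. Sorting the diagrams by
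colour gives
\begin{equation}
-\gamma_N=gC_FK+g^2\left[C_F\Big(C_F-\frac{C_A}2\Big)P_a
+\frac{C_FC_A}2\,P_p\right]. \label{colour}
\end{equation}
The abelian part $P_a$ is the sum of all two--gluon diagrams. The planar part
$P_p$ is the sum of the uncrossed two--gluon diagrams and the three--gluon
diagrams. Both will contain
\begin{equation}
P_0=-K\big(E'+4\Dt\big)-E^2+\sigma E(e-2). \label{P0}
\end{equation}

\subsection{Two--Gluon Diagrams}

In a nested diagram the inner loop, with parameter $y$, produces
$\Gamma(\delta)(\bar yk^2)^{-\delta}$. Let the outer loop have parameter $y'$
and $j$ quark propagators. Then $F_1$ is the integral of the two one--loop
integrands times $\ln[\bar y'/(y'\bar y)]-S(j-1)$. We put the inner gluon in
brackets and include mirror images:
\begin{align}
{\sf E(E)}&=-EE'-E^2+2E,\nonumber\\
{\sf E(S)}&=2\sigma\{E[S(\la+1)-S(b+1)]-E'\},\nonumber\\
{\sf R(S)}&=2\sigma\{\De^2-\Dt-2\De/(\la+1)\},\nonumber\\
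{\sf E(R)}&=4\De E'+2E\{\De^2-\Dt+2\De/(b+1)\},\nonumber\\
{\sf R(R)}&=-8\Pi_3,\qquad \Pi_3=\sum_{r<r'<r''}\frac1{rr'r''}. \label{nest}
\end{align}
The term $2E$ comes from the finite structure $\sk\Gamma\sk/k^2$ of the inner
loop. The diagrams $\sf RL$ factorize. The crossed diagram $\sf RR$ cancels
$\sf R(R)$ in $P_a$. Indeed, their sum has a weight symmetric in the gluon
fractions $\bar y'$ and $y'\bar y$, while the logarithm is antisymmetric.

The other four crossed diagrams contain the quark momenta $k_1=p-q_1$,
$k_2=p-q_2$ and $k_0=p-q_1-q_2$. Their numerators are
\begin{align*}
{\sf EE}&:\ \gamma^\nu\sk_2\gamma^\mu\sk_0\Gamma\sk_0\gamma_\nu\sk_1\gamma_\mu
\,f(n\cdot k_0), &
{\sf ER}&:\ -\gamma^\nu\sk_2\Gamma\sk_0\gamma_\nu\sk_1\sn\,
f[n\cdot k_2,n\cdot k_0],\\
{\sf ES}&:\ \gamma^\nu\sk_2\Gamma\sk_2\gamma^\mu\sk_0\gamma_\nu\sk_1\gamma_\mu
\,f(n\cdot k_2), &
{\sf RS}&:\ -\Gamma\sk_2\gamma^\mu\sk_0\sn\sk_1\gamma_\mu\,f[1,n\cdot k_2].
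\end{align*}
Let $1/w_0$, $1/w_1$, $1/w_2$ be the total Schwinger parameters of the lines
$k_0$, $(k_1,q_1)$, $(k_2,q_2)$, scaled to $\sum w_i=1$. The gluons have
$t_i=y_i/w_i$. With $z=y_1+y_2-1$, the momenta $k_i$ are Gaussian with means
$x_ip$ and covariances $\frac12C_{ij}\delta^{\mu\nu}$, where
\[
x_0=w_0z,\quad x_{1,2}=y_{1,2}-w_{1,2}z,\quad C_{ii}=w_i\bar w_i,\quad
C_{01}=w_0w_1,\quad C_{02}=w_0w_2,\quad C_{12}=-w_1w_2 .
\]
A contraction of $\sk_i$ with an argument of $f$ gives
$\frac12C_{ij}\sn\,\partial_j$, and vanishes next to $\Gamma$ or $\sn$. With
$d\Omega=w_0^\la(y_1y_2)^{\la-1}dw_1dw_2dy_1dy_2$, Wick's theorem yields
\begin{align}
{\sf EE}&=\int d\Omega\,\Big\{\frac{\bar w_0}{w_0}H(H-6\la-4-4m)f
+2H\bar w_0\Big(\frac{y_1}{w_1}+\frac{y_2}{w_2}\Big)f'\nonumber\\
&\hspace{2cm}+\big[H(H+4-2\la)+2(2\la-H)(b+1)(b+2)\big]f\Big\}(x_0),\nonumber\\
{\sf ES}&=\int d\Omega\,\bar y_2\Big\{4\la(b+1)(b+2)f
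+2H\Big[\Big(\la^2\frac{\bar w_2}{w_2}-2\la\Big)f
+\bar w_2\Big(\frac{y_1}{w_1}-\la z\Big)f'\Big]\Big\}(x_2),\nonumber\\
{\sf ER}&=\int d\Omega\,\Big(4\la\frac{y_2}{w_2}-2H\frac{y_1}{w_1}\Big)
f[x_2,x_0],\qquad
{\sf RS}=-4\la\int d\Omega\,\Big(\la\frac{y_2}{w_2}-\frac{y_1}{w_1}\Big)
f[1,x_2].
\end{align}
The last three have mirror images and count twice.

Integration by parts with $\partial_{y_1}y_1+\partial_{y_2}y_2$ shows that
$\int dy_1dy_2\,(y_1y_2)^{\la-1}z^m=I_b$. The finite part of the $1/w_2$ term
in $\sf EE$ contains
$\int dy_1dy_2\,y_1^{\la-1}y_2^\la\ln(y_1/y_2)\,mz^{m-1}=I_b-1/b^2$. Hence
\begin{equation}
{\sf EE}=(2\la-H)(2-E)\,I-4E/b^2 . \label{EE}
\end{equation}

For the remaining diagrams we need several projections of $d\Omega$. Put
$x=x_2$, $w_1=\bar w_2v$ and $s=\bar w_2y_2$. Then $w_2=(x-s)/\bar y_1$ and
$d\Omega=\bar v^\la\bar w_2(sy_1)^{\la-1}dv\,ds\,dy_1dx/\bar y_1$, with $s<x$
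and $y_1<\bar x/\bar s$. In terms of
$B_x=\int_0^xds\,s^{\la-1}\bar s^{-\la}$ and $\ell=\ln\bar x+S(\la+1)$ we
obtain
\begin{align}
(b+1)(b+2)\int d\Omega\,\bar y_2f(x_2)&=\frac1{\la+1}\int dx\,
\bar x^{\la-1}B_x\,f(x),\nonumber\\
\int d\Omega\,\frac{y_2}{w_2}F(x_2)&=\frac1{\la(\la+1)}\int dx\,
\big[x^\la\ell-\bar x^\la B_x\big]F(x),\nonumber\\
\int d\Omega\,\frac{\bar y_2}{w_2}F(x_2)&=\frac1{\la(\la+1)}\int dx\,
x^{\la-1}\big[\bar x\ell+x\ln x\big]F(x). \label{marg}
\end{align}
In the first line we used $(b+1)(b+2)x^b=\partial_x^2x^{b+2}$ and integrated
by parts twice.

Next we trade $w_{1,2}$ for $x_{1,2}\in(0,1)$, with $x_0=x_1+x_2-1$. The
density of $d\Omega\,y_1/w_1$ becomes
$|x_0|^\la y_1^\la y_2^{\la-1}|z|^{-\la-1}/|y_1-x_1|$, where $y_i>x_i$ for
$x_0>0$ and $y_i<x_i$ for $x_0<0$. The $y_2$ integral is elementary.
Substituting $\tau=x_0y_1/[x_1(y_1-\bar x_2)]$ gives
\begin{gather}
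\int d\Omega\,\frac{y_1}{w_1}F(x_1,x_2)=\frac1\la\int d\mu\,
\frac{\Psi F}{\bar x_1},\qquad d\mu=(x_1x_2)^\la dx_1dx_2,\qquad
\Psi=\chi+\Theta\ln\frac{\bar x_1}{\bar x_2},\label{Psi}\\
\Theta=1-\tau_+^\la,\qquad
\chi=\int_{\tau_+}^1d\tau\Big[\frac{\tau^\la-\tau_+^\la}{\tau-\tau_0}
+\la\tau^{\la-1}\ln\tau\Big],\qquad \tau_0=\frac{x_0}{x_1x_2},\quad
\tau_+=\max(\tau_0,0).\nonumber
\end{gather}
The function $\chi$ is removed by partial integration, using
\begin{equation}
\partial_{\tau_0}\big(|\tau_0|^{-\la}\chi\big)
=-|\tau_0|^{-\la}\,\Theta/(1-\tau_0). \label{ode}
\end{equation}
With $\Xi_m=x_0^m-(x_1x_2)^m$ we also have
\begin{gather}
\int_0^1dx_1\,x_1^\la\,\bar x_1^{\kappa-1}\Theta
=(1-x_2^\kappa)B(\kappa,\la+1),\label{beta}\\
\int d\mu\,\frac{\Xi_m}{\bar x_1x_2}=\frac{\la I_b}b-\frac1{b^2},\qquad
\int d\mu\,\frac{\Xi_{m-1}}{\bar x_1}=\frac{\la(I_b+I_{b-1})}{2b}-\frac1{b^2}.
\label{hom}
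\end{gather}
Eqs.~(\ref{hom}) follow from Euler's identity, since $x_0=x_2-\bar x_1$ is
homogeneous in $(\bar x_1,x_2)$. The second one determines the first
difference in $b$ of $\cA=\int d\mu\,\Xi_m/(\bar x_1\bar x_2)$, and shows that
$\cA=A+\Dt$.

Consider the terms without $H$. By (\ref{marg}), $B_x$ cancels between
$\sf ES$ and the $y_2/w_2$ term of $\sf RS$, up to a constant. Together with
$\sf R(S)$ these terms give $-4\sigma\Dt$ plus a constant. By (\ref{Psi}) and
the symmetry $1\leftrightarrow2$, the rest of $2({\sf ER+RS})$ is
\begin{equation}
8\int\frac{d\mu}{\bar x_1\bar x_2}\Big[(1-x_0^m)\chi
+2x_2^m\,\Theta\ln\frac{\bar x_2}{\bar x_1}\Big]=8T+16\De\Dt . \label{H0}
\end{equation}
Here the logarithmic term equals $-16\De\,\psi'(b+1)$ by (\ref{beta}). By
(\ref{ode})--(\ref{hom}), the first difference of the $\chi$ term is
\[
16\int d\mu\,\frac{\chi\,x_0^{m-1}}{\bar x_1}
=\frac{16}b\int d\mu\,\frac{\Theta\,x_0^m}{\bar x_1\bar x_2x_2}
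=\frac{16}b\Big[A_b+\psi'(\la+1)+\frac{\la I_b}b\Big].
\]

In the terms with $H$ we use $-zf'=\partial_{w_2}f$ and
$\bar y_2\bar w_2f'=\bar x_2f'+y_1\partial_{y_1}f$, and integrate by parts.
The $y_1$ derivative also acts on the regulator, which gives the term
$1/[\la(b+1)^2]$ below. The coefficient of $4H$ in $2({\sf ES+ER})$ is
\begin{multline}
\frac\la{\la+1}\Big\{e[1+S(\la+1)-S(b+1)]-\frac1{(b+1)^2}\Big\}
-\frac e{\la+1}\\
+\frac1{\la(b+1)^2}+e[S(b+1)-S(\la)]+e'+J_2+J_0 , \label{H1}
\end{multline}
where, with an auxiliary regulator $\kappa\to0$,
\[
J_2=\int\frac{d\mu}\la\,\Psi\Big[\frac{\bar x_2f'(x_2)-(\la+1)f(x_2)}
{\bar x_1}-\bar x_1^{\kappa-2}f(x_2)\Big],\qquad
J_0=\int\frac{d\mu}\la\,\Psi\,\bar x_1^{\kappa-2}f(x_0).
\]
In $J_2$ we move the derivative off $f$ and use
$x_2\bar x_2\partial_2\chi=x_1\bar x_1\partial_1\chi$. The coefficient of
$|\tau_0|^{-\la}\chi$ is then proportional to
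$\partial_1(|x_0|^\la x_0x_1/\bar x_1)$. By (\ref{ode}), the $\chi$ part of
$J_2$ is
$-e-\la^{-1}\int d\mu\,x_2^{m-1}x_0\bar x_1^{\kappa-2}\Theta$. Now
(\ref{beta}) gives
\[
J_2=\frac e{\kappa^2}-\frac{eS(b+1)}\kappa+\frac{2\la+1}{\la b^2}
-e\Big[2+\frac2\la-S(\la)+S_{11}(\la)+(1-S(\la))S(b+1)\Big].
\]
In $J_0$, partial integration in $x_2$ gives
\[
\la(b+1)J_0=\int\frac{d\mu}{x_2}\Big[\bar x_1^{\kappa-2}\Theta\,x_0^{m+1}
+\la\,\bar x_1^{\kappa-1}x_0^m\ln\frac{\bar x_1}{\bar x_2}\Big].
\]
We reduce the first term by Euler's identity. In the second we split off
$(x_1x_2)^m$, antisymmetrize, and integrate by parts along the curves of
constant $\tau_0$. This gives
\begin{align*}
\int\frac{d\mu}{x_2}\,\bar x_1^{\kappa-2}\Theta\,x_0^{m+1}
&=\frac\la{b+\kappa}\Big[\frac{B(\kappa,b+1)}{b+1+\kappa}+\frac1{(b+1)^2}
-\frac{(m+1)I}{b+1}\Big]+O(\kappa),\\
\int d\mu\,\frac{\Xi_m}{\bar x_1x_2}\ln\frac{\bar x_1}{\bar x_2}
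&=-\frac1b\Big[\cA+\frac{\la I}b-\frac1{b^2}\Big],
\end{align*}
and therefore
\[
J_0=-\frac e{\kappa^2}+\frac{eS(b+1)}\kappa
+e\Big[\frac1{b^2}-e+S_{11}(b)-S(b)S(b+1)-\cA-(1+\la e)I\Big].
\]
In the sum of all two--gluon diagrams the poles in $\kappa$ and the explicit
harmonic sums cancel, leaving
\begin{equation}
P_a\cong P_0+8T-4EA+\big[(2\la-H)(2-E)-4E(1+\la e)\big]I-2E+\frac{4Ee}\la .
\label{Pa}
\end{equation}

\subsection{The Three--Gluon Correlator}

The cubic gluon vertex is the three--point function of the free colour
currents. Conformal symmetry and current conservation allow two structures
proportional to $f^{abc}$. The Ward identity fixes one combination of their
coefficients \cite{OP}. We thus need one solution of the Ward identity, one
homogeneous solution, and the coefficient of the latter.

In position space the propagator (\ref{prop}) is proportional to $1/x^2$ for
every $d$. It is that of a four--dimensional gluon restricted to a
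$d$--dimensional plane, as in reduced QED \cite{GGM}. Classical Yang--Mills
theory in four dimensions is gauge and conformally invariant. Its restricted
tree correlator is therefore a solution of the first kind. It corresponds to
the minimal vertex in $AdS_{d+1}$ \cite{FMMR}. Integrating over the momenta
normal to the plane gives
\begin{equation}
\int d^3t\;U_t^{\la-1+\delta}\,e^{-\sum t_iq_i^2}
\big[\delta^{\mu_1\mu_2}(q_1-q_2)^{\mu_3}+\text{cyclic}\big],\qquad
U_t=t_1t_2+t_2t_3+t_3t_1 . \label{YM}
\end{equation}
The gluons are emitted in the order $1,2,3$ along the quark line, and the
factor $g^2C_FC_A/2$ is omitted. The regulator amounts to $4-2\delta$
dimensions for the gluons, so it preserves the Ward identity.

We pass to the positions $x_i=-2i\phi_i$ and put $\phi_{ij}=\phi_i-\phi_j$,
$c_{12}=t_3/U_t$, and so on. Then $q_i=\sum_jc_{ij}\phi_{ij}$. The measure
becomes $d^3c\,U_c^{-1-\delta}\exp\sum_{i<j}c_{ij}\phi_{ij}^2$, with
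$U_c=c_{12}c_{13}+c_{12}c_{23}+c_{13}c_{23}$. By (iii), $q_3^{\mu_3}$ times
any function of the $c_{ij}$ can be dropped. Denoting equality up to pure
gauge terms by $\simeq$, we find that the denominator $U_c$ cancels:
\begin{equation}
\frac{(q_1-q_2)^{\mu_3}}{U_c}\simeq\frac{2\phi_{12}^{\mu_3}}{c_{13}+c_{23}}
\simeq\frac{\phi_{13}^{\mu_3}}{c_{23}}+\frac{\phi_{32}^{\mu_3}}{c_{13}} .
\label{pg}
\end{equation}
With the measure $d^3c\,\exp\sum c_{ij}\phi_{ij}^2$, the full correlator is
$\cY+h\cF$, where
\begin{equation}
\cY=\delta^{\mu_1\mu_2}\Big(\frac{\phi_{13}}{c_{23}}
+\frac{\phi_{32}}{c_{13}}\Big)^{\mu_3}+\text{cyclic},\qquad
\cF=\phi_{12}^{\mu_1}\phi_{23}^{\mu_2}\phi_{31}^{\mu_3}
-\phi_{13}^{\mu_1}\phi_{21}^{\mu_2}\phi_{32}^{\mu_3}.
\end{equation}
To see that $\cF$ is the homogeneous solution, note that up to a factor and
pure gauge terms it is the conformal structure
$\prod_{\rm cyclic}\partial_1^{\mu_1}\ln(x_{12}^2/x_{13}^2)$. Moreover,
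dropping total derivatives in legs 1 and 2,
\begin{equation}
\cF\simeq\frac1{c_{12}}\Big\{\big[c_{13}\phi_{13}^{\mu_1}\phi_{13}^{\mu_3}
+\tfrac12\delta^{\mu_1\mu_3}\big]\phi_{23}^{\mu_2}-(1\leftrightarrow2)\Big\}.
\label{Fsoft}
\end{equation}
For a soft third gluon, $c_{12}\to\infty$, this reduces to
$-\frac12(\delta^{\mu_1\mu_3}q_3^{\mu_2}-\delta^{\mu_2\mu_3}q_3^{\mu_1})/U_c$.
Only the field strength of the soft gluon appears, so $\cF$ does not
contribute to the Ward identity. In (\ref{YM}) the same tensor has the
coefficient $2$. The hard gluon therefore has the gyromagnetic ratio
$\mathfrak g=2-h/2$.

We determine $\mathfrak g$ from the quark loop in a weak constant field $F$,
omitting straight Wilson lines. On covariantly transverse fields the gluon
kernel is
\begin{equation}
(-D^2+i\mathfrak gF)^\la_{\mu\nu}\propto(x^2)^{-2\la-1}
\Big[\delta_{\mu\nu}-\frac{i\mathfrak g}{8\la}x^2F_{\mu\nu}\Big].\label{ker}
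\end{equation}
The quark propagator is proportional to
$(x^2)^{-\la-1}[\slashed x-ix^2\gamma^{[\alpha}\gamma^\beta\gamma^{\rho]}
x_\alpha F_{\beta\rho}/8\la]$. The quark loop is thus proportional to
\[
(x^2)^{-2\la-1}\Big[\delta_{\mu\nu}-\frac{2x_\mu x_\nu}{x^2}
+\frac i{4\la}\big(V_{\mu\nu}-x^2F_{\mu\nu}\big)\Big],\qquad
V_{\mu\nu}=(x_\nu F_{\mu\alpha}-x_\mu F_{\nu\alpha})x^\alpha .
\]
We discard the gradients $\partial_{[\mu}F_{\nu]\alpha}x^\alpha(x^2)^{-2\la}$
and $D_\mu(x^2)^{-2\la}\overleftarrow D_\nu$. This replaces $V_{\mu\nu}$ by
$x^2F_{\mu\nu}/2\la$, and $2x_\mu x_\nu/x^2$ by
$(\delta_{\mu\nu}+ix^2F_{\mu\nu}/8\la)/(2\la+1)$. Comparison with (\ref{ker})
gives $\mathfrak g=2-(1-\la)/2\la^2$, that is
\begin{equation}
h=(1-\la)/\la^2 .
\end{equation}

\subsection{Three--Gluon Diagrams}

Each leg ends on the incoming line ($i$), the operator ($w$) or the outgoing
line ($o$). The diagrams are $iiw$, $iio$, $iwo$, $iww$ and their mirror
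images.

It is convenient to regulate them by the factor
$c_{23}^{a_1}c_{13}^{a_2}c_{12}^{a_3}$ with
$(a_1,a_2,a_3)=\theta(1,\omega,\omega^2)$. We take the constant term in
$\theta$ and average over $\omega=e^{\pm2\pi i/3}$. This respects Bose
symmetry and the relations (\ref{pg}) and (\ref{Fsoft}). It amounts to setting
$\sum a_i=\sum a_i^2=0$ and $a_i/a_j\to-\frac12$ for $i\ne j$.

The change of regulator must be compensated. In the middle form of (\ref{pg}),
and in (\ref{Fsoft}), the subdivergences are at $c_{12}\to\infty$ and its
cyclic images. There $t_{\rm in}/t_{\rm out}=(c_{13}+c_{23})/c_{12}$, and the
soft gluon is emitted from the point $\alpha x_1+\bar\alpha x_2$, with
$\alpha=c_{13}/(c_{13}+c_{23})$. The new regulator equals
$(t_{\rm in}/t_{\rm out})^{-a_3}\alpha^{a_2}\bar\alpha^{a_1}$. Its last two
factors multiply the pole $-1/a_3$ and add $\frac12\ln(\alpha\bar\alpha)$
times the residue. Hence
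\begin{equation}
\text{value}=\text{constant term}+\text{residue weighted with }
\big[-\tfrac12\ln(\alpha\bar\alpha)\big]. \label{rule}
\end{equation}

We regard the diagrams as electric networks through which the current $p$
flows. A quark line has a conductance $c_q$ with measure $c_q^{\la-1}dc_q$,
and its momentum is its current. The vertex integrations give the determinant
of the network to the power $-\la-1$. The means of the $\phi_i$ are the
potentials, and their covariance is $-\frac12$ times the Green's function.

For $iiw$ and $iio$ put $c=\zeta\bar w$, $c_{12}=\bar vc/\bar y$,
$c_{13}=c/y$ and $c_{23}=\bar\zeta\bar w$. The quark lines $12$ and $23$ have
the conductances $vc/\bar y$ and $w$. The operator carries the fraction
$x=yw$, and the measure is
$(vx)^{\la-1}(\bar w/\bar y)\,dv\,d\zeta\,dy\,dw$. Averaging over $\phi_1$ at
fixed $\phi=\phi_{23}$ gives an effective vertex $v\Lambda^\rho u$ for the
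third gluon. With $Q=c\phi^2-2y\,p\cdot\phi-(\la+1)y/\bar y$,
\begin{align*}
\Lambda^\rho_\cY&=2\la y\Big[\frac{(\bar yp+c\phi)^\rho\sph+\frac12\gamma^\rho}
{c_{23}}-\phi^\rho\sph\Big]
+\bar yQ\gamma^\rho\Big[\frac1{c_{12}}-\frac1{c_{13}}-\frac1{c_{23}}\Big]
+\frac{2y}{c_{12}}\big(p\cdot\phi\,\gamma^\rho-p^\rho\sph\big),\\
\Lambda^\rho_\cF&=-y\bar y\,\big[(\bar yQ-y)p^\rho/c+2(Q+1)\phi^\rho\big]\sph .
\end{align*}
The rest of the diagram replaces the three structures as follows, with a sum
over $r$ for $iiw$:
\[
\begin{array}{c|ccc}
&\gamma^\rho&p^\rho\sph&\phi^\rho\sph\\ \hline
iiw&-2x^{r-\la}&r\,x^{r-\la}/y&(r+1)x^{r-\la}\\
iio&H\bar w\,x^m&0&[w(b+1)(b+2)-H/2]\,x^m
\end{array}
\]
A factor $p\cdot\phi$ acts on these entries as $-\frac12\partial_y$. A factor
$\phi^2$ acts as $-(\la+1+w\partial_w)$ in the first two columns and as
$-(\la+2+w\partial_w)$ in the third. All integrals are Beta functions. Define
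\[
G_r(a)=\frac{\Gamma(r+1)\Gamma(1+a)}{\Gamma(r+1+a)}
=1-aS(r)+a^2S_{11}(r)+\dots,\qquad
Z_r=\frac{G_\la(a_3)G_r(a_1)}{G_r(-a_2)} .
\]
Omitting the factor $\prod\Gamma(1-a_i)=1+O(\theta^3)$, we find for $iiw+iio$
\begin{align}
\cY:&\quad\frac{2\la}{a_3(\la+1+a_3)}\Big[2\sum_r\frac{Z_r}r+(2-E)Z_b\Big]
-\frac4{a_1}\sum_r\frac{Z_r}{r(r-a_2)}
+\frac{E\,Z_b\,(b+2a_3)}{a_1a_3(b-a_2)},\nonumber\\
\cF:&\quad-\sum_rZ_r\Big[\frac1{a_1(r-a_2)}+\frac2{ra_3}\Big]
-\frac{(2-E)Z_b}{a_3}. \label{d1}
\end{align}
In the first line one sum was telescoped by $Z_r-Z_{r-1}=a_3Z_r/(r-a_2)$, and
a constant was dropped.

For $iwo$ put $c_{12}=\bar v_1y/\zeta$, $c_{23}=\bar v_3y/\bar\zeta$ and
$c_{13}=\bar y$. The quark lines have the conductances $v_1y/\zeta$,
$v_3y/\bar\zeta$ and carry the fractions $v_1y$, $v_3y$. Expanding
$f[v_1y,v_3y]$ gives a sum over $r$ with the weight
$v_1^{r-1}v_3^{l-1}y^{b+1}/(\zeta\bar\zeta)$, where $l=b+\la+1-r$. Up to
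mirror terms the integrands are
\[
\cY:\ \frac{2(b+1)}{c_{23}}
+2\,\frac{\bar\zeta(r-\la)-\zeta l-\bar\zeta(b+1)y}{y\,c_{13}}
+\frac{H\bar\zeta\bar y}{y\,c_{12}},\qquad
\cF:\ (b+1)\big[r-(b+2)\zeta\bar y\big]\frac{\bar\zeta}y .
\]
They integrate to
\begin{equation}
\cY:\ \sum_r\Big[\frac{E\,G_{r-1}(a_3)G_l(a_1)}{l\,a_3\,G_{b-1}(-a_2)}
-\frac{4G_r(a_3)G_{l-1}(a_1)}{r\,a_1a_3\,G_b(-a_2)}\Big],\qquad
\cF:\ -\sum_r\frac{G_{r-1}(a_3)G_l(a_1)}{l\,a_3\,G_b(-a_2)} . \label{d2}
\end{equation}
In $iww$ one has $x_{23}^2=0$. The $c_{23}$ integral is then scaleless, and
only the residue term of (\ref{rule}) remains.

To write the constant terms, let $\rho_r=S(b)-S(r)$ and
\[
\Pi_2(j)=\!\sum_{j<r<r'}\!\frac1{rr'},\qquad
\cS_b=\sum_r\frac{\rho_{l-1}}r=\!\sum_{r+r'>b+\la}\!\frac1{rr'},\qquad
M_b=\sum_r\frac{\De_r}{r-\la}.
\]
Including mirror images, (\ref{d1}) and (\ref{d2}) give
\begin{align}
\cY_{\rm const}&\cong4\sum_r\frac{\De_r}{r^2}+4\De^{(3)}+4\Pi_3+8\De\Dt
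+4\sum_r\frac{\Pi_2(l-1)-2\rho_r\rho_{l-1}}r\nonumber\\
&\quad-2\sigma\Big[\De^2+\Dt-\frac{2\De}{\la+1}
+(2-E)\Big(\De-\frac1{\la+1}\Big)\Big]
+E\Big[2\cS-\De^2-\Dt-\frac{4\De}b\Big],\nonumber\\
\cF_{\rm const}&=-\De^2-\Dt-2\cS-2(2-E)\De . \label{const}
\end{align}

In the residues, the soft gluon of fraction $\bar y$ enters a hard one--loop
subgraph at the two ends of the hard gluon, in the proportions $\alpha$ and
$\bar\alpha$. A monomial of degree $i$ in the hard subgraph then leads to
\begin{align*}
\Phi(j,i)&=-\frac12\int_0^1dy\,y^j\int_0^1d\alpha\,\ln(\alpha\bar\alpha)\,
i\,(1-\alpha\bar y)^{i-1}\\
&=\sum_{\nu=1}^i\frac{S(j+\nu)-S(j)}\nu
-\frac12\sum_{j<r<r'\le j+i}\frac1{rr'} .
\end{align*}
For $\cY$ the hard gluon can be of type $\sf S$, $\sf E$ or $\sf R$. In the
first case the subgraph is local and the weight integrates to one. In the last
case the soft gluon can end on either quark line. In $iww$ the two $1/c_{23}$
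terms of $\cY$ cancel. Thus
\begin{equation}
\cY_{\rm res}=\sigma(4\De-2E)-4E\,\Phi(\la,m)
+8\sum_r\frac{\Phi(\la,r-\la)+\Phi(l-1,r-\la)}r . \label{Yres}
\end{equation}
The form (\ref{Fsoft}) of $\cF$ is only logarithmically singular at
$x_{12}^2=0$. It has a residue only if both points lie on the light ray, that
is in $iww$. Contracted with $n^{\mu_1}n^{\mu_2}$, the braces in (\ref{Fsoft})
are equivalent to $-(n\cdot\phi_{31})n^{\mu_3}\partial_\alpha\alpha\bar\alpha$
acting on the exponential. The unweighted residue therefore vanishes. The
weighted one is
\begin{equation}
\cF_{\rm res}=-2\int dx\,d\alpha\;x^\la\bar x\,(1-2\alpha)\,
f[x,x+\alpha\bar x,1]=4\Phi(\la,m)-4\De . \label{Fres}
\end{equation}

We now add (\ref{nest}) and (\ref{const})--(\ref{Fres}). Leaving $\cF$ aside,
the terms without $\sigma$ and $E$ are
\begin{gather}
8\Big[\De^{(3)}-\Pi_3+\De\Dt+\sum_r\frac{M_r}r+\mathcal R_b\Big],\label{w3}\\
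\mathcal R_b=\sum_{r+r'>b+\la}\frac{S(r-\la)-S(r+r'-b-\la-1)-\rho_r}{rr'} .
\nonumber
\end{gather}
In passing from $b-1$ to $b$, the summation domain of $\cS$ and $\mathcal R$
gains the edges $r=b$, $r'=b$ and loses the diagonal $r+r'=b+\la$. Partial
fractions then give
\[
\cS_b-\cS_{b-1}=\frac{2\De_b}b-\frac1{b^2}-\frac{2\De_{b-1}}{b+\la},\qquad
\mathcal R_b-\mathcal R_{b-1}=\frac{M_b-\Pi_2(\la)-\cS_{b-1}}b .
\]
Comparing first differences with (\ref{sums}) shows that $2\De^2+2\cS-4M=X$
and that (\ref{w3}) equals $16\De\Dt+W$. In particular $\cF$ contributes
$-X-8\De+2E\De\cong2E(\De-1)-X$. Altogether
\begin{equation}
P_p\cong P_0+W+E(X-4e\De+2)+\frac{1-\la}{\la^2}\big[2E(\De-1)-X\big].
\label{Pp}
\end{equation}

\subsection{Normalization and Result}\label{sec:res}

Two conditions at $N=1$ fix the constants. For $k=0$ the operator is the
conserved current, and $K=0$. The $N=1$ diagrams depend on the rank of
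$\Gamma$ only through a polynomial in $H$, so $k=-1$ describes
$\bar\psi'\psi$. Its anomalous dimension is $-\gamma_m$, with
$\gamma_m=3C_Fa_s+\dots$, and it has $K=K_S=2(2\la+1)/[\la(\la+1)]$.

We choose $c_1,c_2$ so that $P_a$ and $P_p$ vanish in both cases, that is at
$b=\la$ with $E=2\la/(\la+1)$ and with $E=2(\la+1)/\la$. The coefficient of
$K$ in (\ref{colour}) is then $\gamma_m/K_S$, and no additive constant is
left. This gives our result:
\begin{equation}
\boxed{\ \gamma_N=-\frac{\gamma_m}{K_S}\,K-\frac{\gamma_m^2}{K_S^2}
\Big[P_a+\frac{C_A}{2C_F}(P_p-P_a)\Big]+O\Big(\frac1{N_f^3}\Big)\ }
\label{main}
\end{equation}
with
\begin{align}
P_a&=\hat P_0+8T-4EA+\big[(2\la-H)(2-E)-4E(1+\la e)\big]I-2E+\frac{4Ee}\la,
\nonumber\\
P_p&=\hat P_0+W+E\Big(X-4e\De-\frac2\la\Big)
+\frac{1-\la}{\la^2}\big[2E(\De-1)-X\big]+\frac{8(\la+1)}\la\De-4,\nonumber\\
\hat P_0&=P_0-\frac{2(E-4\De)}{\la(\la+1)^2}+\frac4\la+\frac4{\la+1}.
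\label{final}
\end{align}
The sums are those of (\ref{sums}), and $P_0$ is given in (\ref{P0}). For
transversity $H=2(\la-1)^2$, and for the unpolarized operators $H=2\la^2$. At
each $N$ the functions $K$, $P_a$, $P_p$ are rational in $\la$. QED is the
case $C_A=0$.

\section{A Remark on the Anomalous Dimension at Four and Five Loops}

The $\overline{\rm MS}$ anomalous dimension does not depend on $d$. Inserting
(\ref{crit}) into (\ref{main}) therefore gives its $a_s^LN_f^{L-1}$ and
$a_s^LN_f^{L-2}$ terms exactly. The parts of $\gamma_m$ \cite{CDGM} and of the
$\beta$--function \cite{Gb} needed for this are known to all orders. With
$\xi=\frac43T_FN_fa_s$, write $\gamma_m=C_Fa_s(m_0+a_sm_1+\dots)$ and
$\la=1-\xi+a_s\mathcal B+\dots$. Through five loops we need
\begin{align*}
m_0&=3-\tfrac52\xi-\tfrac{35}{12}\xi^2+(6\zeta_3-\tfrac{83}{24})\xi^3,\\
m_1&=C_F\big[\tfrac32+(36\zeta_3-\tfrac{69}2)\xi
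+(\tfrac{19}3-90\zeta_3+54\zeta_4)\xi^2
+(\tfrac{4483}{96}+\tfrac{99}2\zeta_3-135\zeta_4+72\zeta_5)\xi^3\big]\\
&\quad+C_A\big[\tfrac{97}6-(\tfrac{139}9+36\zeta_3)\xi
+(\tfrac{671}{72}+90\zeta_3-54\zeta_4)\xi^2\\
&\hspace{2cm}
+(\tfrac{18667}{576}+\tfrac{671}6\zeta_3+102\zeta_4-192\zeta_5)\xi^3\big],\\
\mathcal B&=\tfrac{11}3C_A-(5C_A+3C_F)\xi
+(\tfrac{79}{24}C_A+\tfrac{11}4C_F)\xi^2
+(\tfrac{53}{72}C_A+\tfrac{77}{36}C_F)\xi^3 .
\end{align*}
Let $\gamma_N^{[L]}$ be the coefficient of $a_s^L(T_FN_f)^{L-2}C_F$, and put
$R=-K/K_S$. Then, for every $N$,
\begin{equation}
\sum_{L\ge2}\gamma_N^{[L]}\Big(\frac{3\xi}4\Big)^{L-2}
=\left\{m_1R+m_0\mathcal B\,\frac{dR}{d\la}-\frac{m_0^2}{K_S^2}
\Big[C_FP_a+\frac{C_A}2(P_p-P_a)\Big]\right\}_{\la=1-\xi}. \label{gen}
\end{equation}

For example, the second moment of $h_1$ has $R=3\la/(\la+2)$ and
\[
P_a=6+\xi-3\xi^2-\tfrac52\xi^3+\dots,\qquad
P_p=18+24\xi+\tfrac{68}3\xi^2+\tfrac{731}{36}\xi^3+\dots
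\]
This gives $\gamma_2^{[2]}=\frac{35}2C_A-\frac92C_F$ and
$\gamma_2^{[3]}=(48\zeta_3-30)C_F-(\frac{1042}{27}+48\zeta_3)C_A$, as found in
\cite{G03}. For $N=3$ and $N=4$ we likewise recover the two-- and three--loop
coefficients of \cite{G06}. For $N=1$ we recover the five--loop coefficients
of \cite{AG}. For the unpolarized second moment, with $T_F=\frac12$,
Eq.~(\ref{gen}) gives as the coefficient of $a_s^5N_f^3$
\begin{multline*}
C_F^2\Big(\frac{265510}{19683}+\frac{11872}{729}\zeta_3-\frac{128}3\zeta_4
+\frac{512}{27}\zeta_5\Big)\\
+C_FC_A\Big(\frac{168677}{19683}+\frac{11872}{729}\zeta_3
+\frac{2752}{81}\zeta_4-\frac{4096}{81}\zeta_5\Big),
\end{multline*}
which agrees with the direct five--loop calculation \cite{H5}. None of these
results was used in the derivation.

The first new coefficients for $h_1(x,Q^2)$ are
\begin{align}
\gamma_2^{[4]}&=\frac{1400}{27}C_F+\frac{4082}{81}C_A
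+(C_A-C_F)\Big(\frac{608}3\zeta_3-96\zeta_4\Big),\nonumber\\
\gamma_3^{[4]}&=\frac{186104}{2187}C_F+\frac{44770}{729}C_A
+(C_A-C_F)\Big(288\zeta_3-\frac{416}3\zeta_4\Big),\nonumber\\
\gamma_2^{[5]}&=C_F\Big(\frac{1030}9+\frac{4960}{27}\zeta_3
-\frac{1216}3\zeta_4+\frac{512}3\zeta_5\Big)\nonumber\\
&\quad+C_A\Big(\frac{160819}{2187}+\frac{3232}{27}\zeta_3
+\frac{2944}9\zeta_4-\frac{4096}9\zeta_5\Big),\nonumber\\
\gamma_3^{[5]}&=C_F\Big(\frac{3701522}{19683}+\frac{190496}{729}\zeta_3
-576\zeta_4+\frac{6656}{27}\zeta_5\Big)\nonumber\\
&\quad+C_A\Big(\frac{1689305}{19683}+\frac{115168}{729}\zeta_3
+\frac{37504}{81}\zeta_4-\frac{53248}{81}\zeta_5\Big).
\end{align}

\section{Summary}

Eqs.~(\ref{main}) and (\ref{final}) give the anomalous dimension of
$h_1(x,Q^2)$ through order $1/N_f^2$, for every moment and every gauge group.
At this order an all--loop result was previously available only for $N=1$. The
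same formula covers the unpolarized non--singlet operators, and extends their
five--loop $N_f^3$ term from $N=2,3$ to all $N$. From the literature we took
the critical large--$N_f$ theory, the number of conformal three--current
structures, and the large--$N_f$ values of $\gamma_m$ and $\beta$. At integer
$N$, all transcendental numbers in the two highest powers of $N_f$ come from
$\gamma_m$ and $\beta$. The lower powers of $N_f$, which are needed for a
complete four--loop evolution of $h_1(x,Q^2)$, are not determined here.

\end{document}
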